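\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\xhdr}[1]{\paragraph{\textbf{#1}.}}

\begin{document}
\title{A Simple Proof of Strategyproofness for Trading Durable Goods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a barter market for \emph{durable goods}, an item that was obtained in one trade can be
used to pay for the next. Oren and Roth proved that such a market has a polynomial-time,
strategyproof mechanism that is optimal among those moving each item at most once, and that
loses at most a factor of $l$ against unrestricted trading. Here $l$ is the size of the
largest demand set.

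We give a short proof of this theorem. Strategyproofness comes from a single counting
argument. The difference between the outcome of a truthful report and the outcome of a
misreport splits into simple cycles. Each of them contains an edge that the manipulating
agent lost by hiding it. A simple cycle has only two edges at that agent, so it can give him
at most one edge in return.
\end{abstract}

\section{Introduction}
A jigsaw puzzle is of little use to someone who has just solved it, but it is as good as new
to a neighbor. A platform for swapping such goods can pass one puzzle through many homes,
provided that its users disclose what they have and what they want. Oren and Roth \cite{OR}
asked how much trade the platform can arrange while making full disclosure a dominant
strategy. This paper gives a simpler proof of their main theorem.

\xhdr{A Model of Durable Goods}
In the model of \cite{OR}, agent $i$ privately knows the set $S_i$ of items he owns and the
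set $D_i$ of items he demands. Trade proceeds in cycles, where every participant hands over
an item and gets a demanded one. A sequence of cycles is an \emph{execution}, and it is
\emph{static} if no item moves twice. An agent's utility counts the demanded items that reach
him, including those he later passes on. For example, let three agents own one puzzle each
and demand the other two. Rotating the puzzles once is a static execution with welfare $3$.
Rotating them again in the same direction raises the welfare to $6$.

\xhdr{Our Results}
We prove the following theorem, allowing an agent to add and omit items in both of his sets
at the same time.

\begin{theorem}[Oren and Roth {\cite[Theorem 1.1]{OR}}]\label{thm:main}
There is a strategyproof algorithm that runs in polynomial time and returns a static
execution of maximum social welfare. No execution, static or not, has more than
$l=\max_i|D_i|$ times this welfare.
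\end{theorem}

The only earlier proof that we know of is the original one. It encodes static executions as
perfect matchings in an auxiliary graph, and most of it is devoted to strategyproofness. It
reduces the hiding of demand to the hiding of one item, and then recombines two optimal
matchings along an alternating path. An agent is represented by many nodes of the auxiliary
graph, so the path may return to him repeatedly, and one of the matchings must first be
rewired to control these visits. Further arguments show that tied matchings give equal
utilities, that unused parts of a report are irrelevant, and that hiding supply can be
reduced to hiding demand in a reversed market.

We need none of these steps. We stay in the graph of agents and items, where an agent is one
node and a simple cycle therefore visits him at most once. As a result, one short lemma
(Lemma~\ref{lem:degree}) handles hidden demand, hidden supply and unused false claims
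together, for any number of items. The only outside result we use is that minimum-cost flows
can be computed in polynomial time. It replaces the assignment algorithm used in \cite{OR}
and is needed only for the running time.

\xhdr{Related Literature}
We keep three ideas from Oren and Roth \cite{OR}: breaking ties by fixed powers of two,
exchanging edges between two optimal solutions, and obtaining the factor $l$ from a static
execution that serves everyone who trades in the optimum. In particular, the execution in
Proposition~\ref{prop:approx} is theirs, and we only describe it more directly.

Comparing two optimal flows along the simple cycles of their difference is a classical
technique. It is the basis of the work of Gale and Politof \cite{GP} and of Granot and
Veinott \cite{GV} on substitutes and complements in networks, and Lemma~\ref{lem:degree}
belongs to this tradition. Among exchange mechanisms, the closest in method is that of
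Andersson et al.\ \cite{ACEE}, who use circulations to obtain a strategyproof mechanism that
maximizes trade. In their market each agent supplies copies of a single good of his own.
Manjunath and Westkamp \cite{MW} allow endowments of distinct items, and their strategyproof
mechanisms guarantee Pareto efficiency rather than maximum welfare.

When each agent is simply satisfied or not, consistent tie-breaking is a known route to
strategyproofness \cite{RSU,Hatfield,Aziz}. Our setting has the added difficulty that an
agent might give up one item in order to gain two. We rule this out by charging his gains to
the edges he hides. Cembrano et al.\ \cite{CKKM} recently used a charging argument of this
kind to prove approximate strategyproofness for a different class of problems, 2-exchange
systems.

\xhdr{Paper Outline}
Section~\ref{sec:model} recalls the definitions. Section~\ref{sec:alg} proves
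Theorem~\ref{thm:main}, taking in turn the approximation ratio, the algorithm and its
incentives. Section~\ref{sec:conclusion} concludes.

\section{Model}\label{sec:model}
We follow \cite{OR}. There is a set $N$ of $n$ agents and a set $M$ of $m$ items. In an
\emph{instance}, every agent $i$ has disjoint sets $D_i,S_i\subseteq M$, and the sets $S_i$
partition $M$. The \emph{trading graph} has node set $N\cup M$. Its edge set $E$ consists of
a \emph{demand edge} $(i,j)$ for each $j\in D_i$ and a \emph{supply edge} $(j,i)$ for each
$j\in S_i$. Cycles are directed and repeat no edge. A cycle is \emph{simple} if it also
repeats no node.\footnote{Our algorithm outputs only simple cycles, so the theorem holds
whether or not executions may use other cycles.}

\begin{definition}[Execution]
To execute a cycle, give item $j$ to agent $i$ for each of its demand edges $(i,j)$. Then
delete its supply edges and reverse its demand edges. An execution $r$ is a sequence of
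cycles, each lying in the graph left by its predecessors. It is static if every item moves at
most once. Its social welfare $|r|$ is the total number of demand edges in its cycles.
\end{definition}

Thus a received item leaves the agent's current demand set and joins his current supply set.

Each agent reports a pair of disjoint sets $(D'_i,S'_i)$, and an algorithm returns a sequence
of cycles based on the graph of the reports. Reports need not be subsets of the true sets,
and several agents may claim to own the same item.

\begin{definition}[Utility and Strategyproofness]
An agent's utility is $-nm$ if he is ever told to receive an item outside his true current
demand set, or to give an item outside his true current supply set. Otherwise it is the
number of items he receives. An algorithm is strategyproof if reporting $(D_i,S_i)$ maximizes
the utility of each agent $i$, whatever the other agents report.
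\end{definition}

\section{A Strategyproof $l$-approximation via Circulations}\label{sec:alg}
The \emph{imbalance} of an edge set at a node is its out-degree there minus its in-degree. A
\emph{circulation} is an edge set with zero imbalance at every node. Any circulation can be
partitioned into simple cycles in polynomial time: follow edges until a node repeats, remove
the cycle just closed, and continue with the remaining circulation.

\begin{observation}\label{obs:static}
In any instance, the edges of a static execution $r$ form a circulation in $E$ of size
$2|r|$. Conversely, if a circulation $F\subseteq E$ is partitioned into simple cycles, then
these cycles, in any order, form a static execution of welfare $|F|/2$.
\end{observation}
\begin{proof}
An edge created during an execution is the supply edge of an item that has already moved. So
a static execution consists of edge-disjoint cycles of $E$. Conversely, edge-disjoint cycles
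of $E$ can be executed in any order, since executing one leaves the others intact. An item
has only one outgoing edge in $E$, so it lies on at most one of them. Finally, exactly half
of the edges of any cycle are demand edges.
\end{proof}

The approximation ratio follows by sending every item straight to its last holder.

\begin{proposition}\label{prop:approx}
For every execution $r$ there is a static execution $r_s$ with $|r|\le l\cdot|r_s|$.
\end{proposition}
\begin{proof}
Let $T$ be the set of items that move in $r$. For each $j\in T$, take the supply edge from
$j$ to its first owner and the demand edge by which its last holder received it. Both are in
$E$, since demand edges are never created. Trading preserves the number of items an agent
holds, and items outside $T$ stay in place, so each agent ends with as many items of $T$ as
he began with. Hence the chosen $2|T|$ edges form a circulation, and
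Observation~\ref{obs:static} gives a static execution $r_s$ with $|r_s|=|T|$.

Every agent who trades in $r$ ends up holding an item of $T$, namely one from his last cycle.
So at most $|T|$ agents trade, and each of them receives at most $l$ items.
\end{proof}

\subsection{Computing an Optimal Static Execution}
Independently of the reports, list the $K=2nm$ possible edges as $e_0,\ldots,e_{K-1}$ and set
\[
w(e_t)=2^K+2^t .
\]
The total weight $w(F)$ of an edge set $F$ is $2^K|F|$ plus a number below $2^K$ whose binary
digits specify $F$. Therefore different sets have different weights, and a larger set is
always heavier.

\xhdr{The Algorithm}
Find the unique heaviest circulation in the reported graph, and output a partition of it into
simple cycles.

\begin{proposition}\label{prop:compute}
The algorithm runs in polynomial time. On truthful reports it returns a static execution of
maximum welfare.
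\end{proposition}
\begin{proof}
In a directed graph with nonnegative integer capacities and arbitrary integer costs, a
minimum-cost integral flow that is conserved at every node can be found in time polynomial in
the binary length of the input \cite{GT}. Give each reported edge $e$ capacity $1$ and cost
$-w(e)$, where $w(e)$ has $K+1$ bits. The edges that carry flow then form the heaviest
circulation. It is also a largest circulation, so Observation~\ref{obs:static} gives the
second claim.
\end{proof}

\subsection{Strategyproofness of the Algorithm}
Let $\deg_i(X)$ be the number of edges of $X$ that touch agent $i$, in either direction. The
next lemma is the heart of the proof.

\begin{lemma}\label{lem:degree}
Let $E$ and $E'$ be the edge sets of two reported graphs that differ only in edges touching
agent $i$. Let $F$ and $F'$ be their respective heaviest circulations. If $F'\subseteq E$,
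then $\deg_i(F')\le\deg_i(F)$.
\end{lemma}
\begin{proof}
The sets $F\setminus F'$ and $F'\setminus F$ have the same imbalance at every node, because
adding $F\cap F'$ to either one gives a circulation. So the edges of $F\setminus F'$ together
with the reversed edges of $F'\setminus F$ form a circulation. (No edge appears twice, since
$E$ has no pair of opposite edges.) Partition this circulation into simple cycles.

Consider one of the cycles, made of $P\subseteq F\setminus F'$ and the reversal of
$Q\subseteq F'\setminus F$. The sets $P$ and $Q$ have the same imbalance at every node, so
both
\[
(F\setminus P)\cup Q \qquad\text{and}\qquad (F'\setminus Q)\cup P
\]
are circulations. The first lies in $E$ and differs from $F$, so it is lighter than $F$. That
is, $w(Q)<w(P)$. The second is therefore heavier than $F'$, so it cannot lie in $E'$. Hence
$P$ contains an edge of $E\setminus E'$, and this edge touches $i$. A simple cycle has at
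most two edges touching $i$, so
\[
\deg_i(Q)\le 1\le\deg_i(P).
\]
Summing over the cycles and adding $\deg_i(F\cap F')$ to both sides proves the lemma.
\end{proof}

\begin{proposition}\label{prop:sp}
The algorithm is strategyproof.
\end{proposition}
\begin{proof}
Fix an agent $i$ and arbitrary reports of the others. Let $E$ be the reported edge set when
$i$ is truthful, and $E'$ the one when he reports $(D'_i,S'_i)$. Let $F$ and $F'$ be the
circulations that the algorithm selects. In the cycles of any circulation $X\subseteq E$,
agent $i$ receives distinct items of $D_i$ and gives equally many distinct items of $S_i$, so
his utility is $\deg_i(X)/2\ge0$. If $F'\subseteq E$, then Lemma~\ref{lem:degree} shows that
the misreport does not help him.

Otherwise $F'$ uses an edge that $i$ reported falsely. If it is a demand edge, he receives an
item outside $D_i$. If it is a supply edge, he must give an item $j\in S'_i\setminus S_i$. He
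does not own $j$ at the start, and he never receives it because $j\notin D'_i$. In both cases
his utility is negative, which is worse than under the truthful report.
\end{proof}

Propositions~\ref{prop:approx}, \ref{prop:compute} and \ref{prop:sp} together prove
Theorem~\ref{thm:main}.

\section{Conclusion and Discussion}\label{sec:conclusion}
The proof explains why hiding does not pay in this market. Every cycle along which the
outcome changes costs the agent a hidden edge and returns at most one edge to him. The
direction of the hidden edge plays no role, which is why demand and supply need no separate
treatment.

The incentive argument uses only two properties of the weights: they are fixed before the
reports, and different edge sets have different weights. A platform may therefore give each
possible edge a public integer priority $c(e)$ and use $w(e_t)=2^Kc(e_t)+2^t$. The same proof
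shows that this selects a static execution of maximum total priority, in polynomial time and
in a strategyproof way. We have not revisited the impossibility and hardness results of
\cite{OR}, which are separate from Theorem~\ref{thm:main}.

\begin{thebibliography}{10}

\bibitem{ACEE}
T.~Andersson, \'A.~Cseh, L.~Ehlers, and A.~Erlanson.
Organizing time exchanges: Lessons from matching markets.
\emph{American Economic Journal: Microeconomics}, 13(1):338--373, 2021.

\bibitem{Aziz}
H.~Aziz.
Strategyproof multi-item exchange under single-minded dichotomous preferences.
arXiv:1905.10778, 2019.

\bibitem{CKKM}
J.~Cembrano, M.~Klimm, M.~Knaack, and A.~Merino.
Strategyproof mechanisms without money for 2-exchange systems.
arXiv:2612.01278, 2026.

\bibitem{GP}
D.~Gale and T.~Politof.
Substitutes and complements in network flow problems.
\emph{Discrete Applied Mathematics}, 3(3):175--186, 1981.

\bibitem{GT}
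A.~V. Goldberg and R.~E. Tarjan.
Finding minimum-cost circulations by canceling negative cycles.
\emph{Journal of the ACM}, 36(4):873--886, 1989.

\bibitem{GV}
F.~Granot and A.~F. Veinott, Jr.
Substitutes, complements and ripples in network flows.
\emph{Mathematics of Operations Research}, 10(3):471--497, 1985.

\bibitem{Hatfield}
J.~W. Hatfield.
Pairwise kidney exchange: Comment.
\emph{Journal of Economic Theory}, 125(2):189--193, 2005.

\bibitem{MW}
V.~Manjunath and A.~Westkamp.
Strategy-proof exchange under trichotomous preferences.
\emph{Journal of Economic Theory}, 193:105197, 2021.

\bibitem{OR}
S.~Oren and O.~Roth.
Mechanisms for trading durable goods.
arXiv:2110.14271, 2021.

\bibitem{RSU}
A.~E. Roth, T.~S\"onmez, and M.~U. \"Unver.
Pairwise kidney exchange.
\emph{Journal of Economic Theory}, 125(2):151--188, 2005.

\end{thebibliography}
\end{document}
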